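\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Hidden exceptional points of arbitrary order and the law of
Fock-space delocalization in Hermitian quadratic boson models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exceptional points (EPs) in the core matrix of a Hermitian bosonic Kitaev
model have been linked to a localization-delocalization transition in Fock
space. We determine how many Fock states are occupied beyond this
transition, for quadratic Hamiltonians with any finite number $N$ of modes
and EPs of any order. After a quench from the empty state, the
participation entropy is at most $\ln V+O(1)$, where
$V=P_0^{-1}\prod_j(1+\langle n_j\rangle)^{1/2}$ and $P_0$ is the return
probability. We prove that equality holds under an explicit Jacobian
condition. For typical mode bases we obtain the leading term of every
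R\'enyi entropy. The resulting multifractal spectrum encodes all instability
rates and, when the core matrix has real eigenvalues, the size of every
Jordan block. In the site basis, the number of occupied states grows as
$t^{N+1}$ at the threshold of an odd Kitaev ring, as $t^{N}$ for an even
ring, as $t^{\lfloor(5N^2-2N)/4\rfloor}$ at the $N$th-order EP of the open
chain, and as $t^3$ at the EP of the Dicke model with infinitely many atoms.
\end{abstract}

\maketitle

\section{Introduction}

At an exceptional point (EP), eigenvectors of a matrix coalesce and a Jordan
block forms. This cannot happen to a Hermitian matrix. It can happen in a
Hermitian boson system with pairing, because the equations of motion are
generated by a non-Hermitian core matrix \cite{McDonald,Flynn}. The bosonic
Kitaev chain is the standard example and has been realized experimentally
\cite{Slim,Busnaina}.

What does such a hidden EP do to the many-body state? He and Song
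\cite{HeSong} connected it to a localization-delocalization transition in
Fock space. They treated $2\times2$ core matrices, constructed eigenstates
in one invariant subspace, and supported the general claim by computing the
inverse participation ratio (IPR) of truncated chains. Later work considered
a dimer \cite{HeSong2} and a staggered chain \cite{Staggered}. The same
effective chain appears in a recent Krylov-space study of the Dicke model
\cite{ZhangZhao}.

For general quadratic Hamiltonians, normal forms give the stability
criterion \cite{Flynn} and the growth of the moments of the boson number
\cite{Liang}. The growth of entanglement is also understood
\cite{Bianchi,Hackl,DePalma}. These results do not say how many Fock states
are occupied. Individual Fock probabilities are squared hafnians and contain
strong interference, so their entropy is harder to control. Its asymptotics
is known for one squeezed mode \cite{Koukoulekidis}. For many modes, the
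closest results concern second moments averaged over random interferometers
\cite{Ehrenberg,Kolarovszki}. To our knowledge, neither a sharp multimode law
in a fixed basis nor the full R\'enyi spectrum has been obtained.

In this work, we prove both. Theorem 1 gives the participation entropy up to
an additive constant in every basis that passes an explicit test. Theorem 2
gives the leading term of all R\'enyi entropies in a typical basis. Neither
requires translational symmetry, a reduction to two-mode blocks, or a
restriction on the order of the EP.

The paper is organized as follows. Section \ref{model} introduces the model
and Sec.~\ref{phase} its phase diagram. Section \ref{loc} states and proves
the two theorems. Section \ref{quench} applies them to the Kitaev and Dicke
models, and Sec.~\ref{summary} gives a summary.

\section{Model}
\label{model}

We consider $N$ boson modes with the Hamiltonian
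\begin{equation}
H=\sum_{j,l}\Big[A_{jl}b_j^\dag b_l
+\tfrac12\big(D_{jl}b_j^\dag b_l^\dag+\text{H.c.}\big)\Big],
\end{equation}
where $A=A^\dag$ and $D=D^T$. The Nambu vector $(b,b^\dag)^T$ evolves with
$e^{-iht}$, where the core matrix is
\begin{equation}
h=\begin{pmatrix}A&D\\-D^*&-A^*\end{pmatrix}.
\end{equation}
An EP of order $m$ is a Jordan block of $h$ of size $m$.

Let $|\psi\rangle=e^{-iHt}|0\rangle$ and $P(n)=|\langle n|\psi\rangle|^2$,
with $n=(n_1,\dots,n_N)$. The participation entropies are
\begin{equation}
S_q=\frac{1}{1-q}\ln\sum_nP(n)^q,\qquad q>0.
\end{equation}
They are nonincreasing in $q$. The limit $S_1$ is the Shannon entropy,
$e^{S_1}$ is the effective number of occupied Fock states, and
$\mathrm{IPR}=e^{-S_2}$.

The classical amplitudes $z_j$ of $b_j$ evolve by a real symplectic matrix.
Its Bloch-Messiah decomposition \cite{Braunstein} reads
\begin{equation}
z=U(x+ip),\quad x_k=e^{r_k}\xi_k,\quad p_k=e^{-r_k}\eta_k.
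\label{BM}
\end{equation}
Here $U$ is unitary, $r_1\ge\dots\ge r_N\ge0$, and
$w=(\xi,\eta)\in\mathbb R^{2N}$ is a rotation of the initial amplitude. The
corresponding operators obey $[\xi_k,\eta_l]=i\delta_{kl}/2$. In the $\xi$
representation, $|\psi\rangle$ has the wave function
$\phi(\xi)=(2/\pi)^{N/4}e^{-|\xi|^2}$, up to a phase. We define
\begin{align}
R&=\sum_kr_k,\qquad P_0=P(0)=\prod_k\frac1{\cosh r_k},\\
\rho_j^2&=1+\langle n_j\rangle=\sum_k|U_{jk}|^2\cosh^2r_k.
\label{rho}
\end{align}
The classical counterpart of $n$ is the action map
\begin{equation}
I(z)=(|z_1|^2,\dots,|z_N|^2).
\end{equation}

The Wigner function of an operator $X$ is
\begin{equation}
W_X(\xi,\eta)=\Big(\frac2\pi\Big)^N\!\int X(\xi+s,\xi-s)\,
e^{-4is\cdot\eta}\,ds.
\label{wigner}
\end{equation}
It is covariant under linear symplectic maps, and
$\mathrm{Tr}\,X^\dag X=\pi^N\int|W_X|^2$.

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also
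$b\lesssim a$. In Sec.~\ref{loc}, constants depend only on $N$ and, where
they appear, on $q$ and $\epsilon$. They never depend on $U$ or the $r_k$.
In formulas for $t\to\infty$, they may also depend on $H$.

\section{Phase diagram}
\label{phase}

We first relate the $r_k$ to the Jordan structure of $h$. The numbers
$e^{\pm r_k}$ are the singular values of $e^{-iht}$, and a fixed similarity
transformation changes them by bounded factors. The exponential of a
nilpotent block of size $m$ is similar, through a $t$-independent matrix, to
the $(m-1)$th symmetric power of
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. This $2\times2$
matrix has singular values $\asymp t^{\pm1}$. A block with eigenvalue
$\varepsilon$ therefore contributes singular values of order
\begin{equation}
e^{t\,\mathrm{Im}\,\varepsilon}\times
\{t^{m-1},t^{m-3},\dots,t^{1-m}\}.
\label{sv}
\end{equation}
It follows that
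\begin{equation}
R=\Lambda t+\nu\ln t+O(1).
\end{equation}
Here $\Lambda$ is the sum of the positive $\mathrm{Im}\,\varepsilon$, counted
with multiplicity, and $\nu$ is the sum of $\lfloor m^2/4\rfloor$ over the
blocks with real eigenvalue.

In every mode basis,
\begin{equation}
P_0^2\le\mathrm{IPR}\le\frac{1+2r_1}{\cosh^2r_1}.
\label{ipr}
\end{equation}
The lower bound is the term $n=0$. For the upper bound, merging all states
with the same total number increases $\sum P^2$. The total number is a sum of
independent contributions from the squeezed modes, and convolution decreases
$\sum P^2$. It thus suffices to consider the first mode, which holds $2l$
bosons with probability $\binom{2l}{l}4^{-l}\tanh^{2l}r_1/\cosh r_1$. Using
$\binom{2l}{l}^216^{-l}\le1/l$ and $-\ln(1-\tanh^4r_1)\le2r_1$ gives
Eq.~(\ref{ipr}).

There are two phases.

(i) Suppose $h$ is diagonalizable with real spectrum. The flow is bounded, so
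the IPR stays away from zero. The closure of the flow is a compact subgroup
of the symplectic group and is conjugate to a subgroup of $\mathrm U(N)$. A
Bogoliubov transformation then turns $H$ into independent oscillators with
real frequencies. This gives a complete set of eigenstates, each a polynomial
in the $b_j^\dag$ acting on one squeezed vacuum. All of them decay
exponentially in the total boson number.

(ii) In every other case, including every EP, Eq.~(\ref{sv}) gives
$r_1\to\infty$, and the IPR tends to zero. The operator $e^{-iHt}$ is a
dilation between two number-conserving unitaries. The matrix element of the
dilation between wave functions $f$ and $g$ is at most
$e^{-R/2}\|f\|_1\|g\|_\infty$. Since each number sector is finite
dimensional, $e^{-iHt}\to0$ weakly. Hence $H$ has no normalizable eigenstate.

This confirms, for all sectors, the picture proposed in Ref.~\cite{HeSong}.
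We do not regard the dichotomy as new. It is implicit in the normal forms
\cite{Flynn,Liang}, and the argument in (ii) is an elementary case of the
decay of matrix coefficients \cite{HoweMoore}. Our subject is the extent of
the delocalization.

\section{Localization-delocalization transition}
\label{loc}

Let $G(w)=\partial I/\partial w$ be the $N\times2N$ Jacobian matrix of the
classical actions with respect to the initial data. Define
\begin{align}
V&=\frac1{P_0}\prod_j\sqrt{1+\langle n_j\rangle}
\asymp e^R\prod_j\rho_j,\\
\tau&=\frac1V\max_{|w|\le1}\sqrt{\det GG^T}.
\end{align}
Both are computed from the linear equations of motion, and $\tau$ does not
change when $w$ is rotated.

\medskip\noindent\textbf{Theorem 1.} \emph{For $0<q\le1$ and every state of
the form (\ref{BM}),}
\begin{equation}
\ln V-C\,(1+|\ln\tau|)\le S_q\le\ln V+C.
\label{thm1}
\end{equation}

Thus $S_q=\ln V+O(1)$ as long as $\tau$ stays away from zero. Some condition
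is necessary. A two-mode squeezed vacuum has $n_1=n_2$ and $S_1=2r_1+O(1)$,
whereas $\ln V=4r_1+O(1)$.

For $q>1$, states of low occupation gain weight and the answer changes. Set
$r_k=0$ for $k>N$. Let $\mathcal R(y)=\int_0^yr_{\lceil s\rceil}\,ds$, which
interpolates linearly between the sums $r_1+\dots+r_k$, and let
\begin{equation}
F_q=\begin{cases}
R+Nr_1,&0<q\le1,\\[4pt]
R+\dfrac{\mathcal R\big(N(q-1)\big)}{q-1},&q>1.
\end{cases}
\label{Fq}
\end{equation}
A Haar-random unitary change of the modes makes $U$ Haar distributed and
leaves the $r_k$ fixed. We denote this average by $\mathbb E$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $N\ge2$ and $q>0$. In every
mode basis, $S_q\le F_q+C$. For every $\epsilon>0$,}
\begin{equation}
\mathbb E\,|S_q-F_q|\le\epsilon r_1+C.
\label{thm2}
\end{equation}
\emph{For $q\le1$ this also holds with $\epsilon=0$.}
\medskip

Three consequences hold at leading order in a typical basis.

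(i) If $\lambda_1=\max\mathrm{Im}\,\varepsilon>0$, then $S_1$ grows at the
rate $\Lambda+N\lambda_1$. This exceeds the Kolmogorov-Sinai rate $\Lambda$
that bounds entanglement growth \cite{Bianchi}.

(ii) Since $F_2=2R$, we have $\mathrm{IPR}=P_0^2e^{o(r_1)}$ in probability.
The lower bound in Eq.~(\ref{ipr}) gives the true exponent.

(iii) The function $(q-1)(F_q-R)$ has slope $Nr_k$ on the interval
$(k-1)/N<q-1<k/N$. The R\'enyi spectrum therefore determines the leading
growth of every $r_k$. If $h$ has real spectrum, the positive limits of
$r_k/\ln t$ form the strings $m-1,m-3,\dots$ of Eq.~(\ref{sv}). Removing the
longest string repeatedly recovers the size of every Jordan block.

\subsection{Upper bounds}

The Husimi function of $|\psi\rangle$ is a Gaussian probability density in
which $x_k$ and $p_k$ are independent, with variances $(1+e^{\pm2r_k})/4$.
Under this density, the actions are distributed as
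\begin{equation}
f_Q(I)=\sum_nP(n)\prod_j\frac{e^{-I_j}I_j^{n_j}}{n_j!}.
\end{equation}
The Poisson kernel sums to one over $n$ and integrates to one over $I$.
Jensen's inequality gives the Berezin-Lieb bounds \cite{Berezin,Lieb}
\begin{equation}
\begin{split}
\sum_nP^q&\le\int f_Q^q\,dI\qquad(q<1),\\
\sum_nP^q&\ge\int f_Q^q\,dI\qquad(q>1).
\end{split}
\label{BL}
\end{equation}
Suppose a set $K$ is covered by $M$ unit balls and $|z_j|\le a_j$ on $K$,
with $a_j\ge1$. On each ball that meets $K$, $I_j$ varies by $O(a_j)$. Hence
\begin{equation}
\mathrm{vol}\,I(K)\lesssim M\prod_ja_j.
\label{cover}
\end{equation}
Equations (\ref{BL}) and (\ref{cover}) hold equally for the marginal on a
subset of sites.

(i) Let $q<1$, and let $K_s$ be the Husimi ellipsoid of $s$ standard
deviations, $s=1,2,\dots$. It is covered by $O(s^{2N}e^R)$ unit balls, and
$|z_j|\lesssim s\rho_j$ on it. So $\mathrm{vol}\,I(K_s)\lesssim s^{3N}V$. The
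mass of $f_Q$ outside $I(K_{s-1})$ is $O(e^{-cs^2})$. H\"older's inequality
on each shell gives
\begin{equation}
\int f_Q^q\lesssim\sum_se^{-cqs^2}(s^{3N}V)^{1-q}\lesssim V^{1-q}.
\label{shells}
\end{equation}
This proves the upper bound in Eq.~(\ref{thm1}); the case $q=1$ follows from
$S_1\le S_{1/2}$. Since $\rho_j\le e^{r_1}$, it also gives $S_q\le F_q+C$ for
$q\le1$.

(ii) Let $q>1$. For a scale $L\ge1$, define
\begin{equation}
\begin{gathered}
\ell_k=\min(L,e^{r_k}),\qquad\Omega=\prod_k\ell_k,\\
\Phi(L)=\Omega\,e^{-qR}L^{-N(q-1)}.
\end{gathered}
\label{Phi}
\end{equation}
The box $|x_k|\le\ell_k$, $|p_k|\le1$ has Husimi mass
$\gtrsim\Omega e^{-R}$. By Eq.~(\ref{cover}), its image has volume
$\lesssim\Omega L^N$. H\"older's inequality and Eq.~(\ref{BL}) give
$\sum P^q\gtrsim\Phi(L)$. For $y>0$, the concave piecewise linear function
$\sum_k\min(v,r_k)-yv$ is maximal on $v\ge0$ at $v=r_{\lceil y\rceil}$, where
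it equals $R-\mathcal R(y)$. With $v=\ln L$ and $y=N(q-1)$, we find
\begin{equation}
\max_{L\ge1}\Phi(L)=e^{(1-q)F_q}.
\label{maxPhi}
\end{equation}
Hence $S_q\le F_q+C$.

\subsection{Lower bound in a fixed basis}

The Husimi function smooths out interference. For a lower bound, we must
exclude that interference concentrates $P$ on a much smaller set.

Let $X$ have a bounded Wigner function of compact support, and let $B$ be a
set of sites. Let $f_B$ be the signed density of $(I_j)_{j\in B}$ under
$W_X$. The Weyl symbol of the one-mode projector $|n\rangle\langle n|$ is
$2(-1)^ne^{-2I}\mathrm L_n(4I)$, with $\mathrm L_n$ a Laguerre polynomial.
These functions are orthonormal on $I>0$, so Bessel's inequality gives
\begin{equation}
\sum_{n_B}\big|\langle n_B|X_B|n_B\rangle\big|^2\le\int|f_B|^2.
\label{bessel}
\end{equation}
Here $X_B$ is the partial trace over the other sites. We take nontrivial
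partial traces only when $W_X$ is smooth, so that $X$ is of trace class.

The density $f_B$ is singular where the action map degenerates. We therefore
cut $|\psi\rangle$ into packets that avoid those points before applying
Eq.~(\ref{bessel}).

Write Eq.~(\ref{BM}) as $z_j=\sum_{c=1}^{2N}E_{jc}d_cw_c$, where $E=(U,iU)$
and $d=(e^{r_1},\dots,e^{r_N},e^{-r_1},\dots,e^{-r_N})$. Then
\begin{equation}
G_{jc}=2\rho_jd_c\,g_{jc},\qquad
g_{jc}=\mathrm{Re}(z_j^*E_{jc})/\rho_j.
\end{equation}
The $g_{jc}$ are linear in $w$, and Eq.~(\ref{rho}) implies
\begin{equation}
|g_{jc}|\le2|\xi|+|\eta|/\rho_j,\qquad
d_c|g_{jc}|\lesssim\rho_j|w|.
\label{gbounds}
\end{equation}
For a set $B$ of sites and a set $\Gamma$ of columns of the same size, let
$T_{B\Gamma}(w)$ be the corresponding minor of $g$, and put
\begin{equation}
\tau_{B\Gamma}=\max_{|w|\le1}|T_{B\Gamma}|,\qquad
V_{B\Gamma}=\prod_{j\in B}\rho_j\prod_{c\in\Gamma}d_c.
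\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{There are $a,\delta_0>0$, depending
only on $N$, such that every finite set $\mathcal A$ of Fock states obeys}
\begin{equation}
P(\mathcal A)\lesssim\delta^{1/N}
+\delta^{-a}\big(|\mathcal A|/V_{B\Gamma}\big)^{1/2}
\label{anti}
\end{equation}
\emph{whenever $0<\delta\le\min(\delta_0,\tau_{B\Gamma})$. Moreover,}
\begin{equation}
S_1\ge\ln V_{B\Gamma}-C\,(1+|\ln\tau_{B\Gamma}|).
\label{minor}
\end{equation}

\noindent\emph{Proof.} Set
\begin{equation*}
\sigma=\delta^{N+3},\quad Y=\delta^{-(2N+1)(N+4)},
\end{equation*}
and $\kappa=(2N+2)(N+4)$, so that $\delta^\kappa Y\le\sigma$.

(i) \emph{Removing weakly occupied sites.} Let $B'$ consist of the $j\in B$
with $\rho_j\ge\delta^{-\kappa}$, and let $B''=B\setminus B'$. Take the
Laplace expansion of $T_{B\Gamma}$ at its maximizer. It yields a splitting
$\Gamma=\Gamma'\cup\Gamma''$ with
$|T_{B'\Gamma'}T_{B''\Gamma''}|\gtrsim\delta$ at that point. Both factors are
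$O(1)$, so both are $\gtrsim\delta$. The second bound in
Eq.~(\ref{gbounds}) then gives
$\delta\prod_{\Gamma''}d_c\lesssim\prod_{B''}\rho_j\le\delta^{-\kappa N}$.
With $T=T_{B'\Gamma'}$ and $V'=V_{B'\Gamma'}$, we obtain
\begin{equation}
\max_{|w|\le1}|T|\gtrsim\delta,\qquad
V'\gtrsim\delta^{2\kappa N+1}V_{B\Gamma}.
\label{reduced}
\end{equation}
If $B'$ is empty, then $V'=1$ and Eq.~(\ref{anti}) is trivial for
$a\ge\kappa N+1$. We assume it is not empty.

(ii) \emph{Cutting in $\xi$.} On the unit ball, $T(\xi,\eta)$ differs from
$T(\xi,0)$ by $O(\delta^\kappa)$. Hence the polynomial $T(\xi,0)$ has norm
$\gtrsim\delta$, in any fixed norm on polynomials of degree at most $N$. The
Carbery-Wright inequality \cite{CW} states that a real polynomial of degree
at most $N$ in Gaussian variables has modulus below $\delta$ times its root
mean square with probability $O(\delta^{1/N})$. The complement of
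\begin{equation*}
\mathcal G=\{\xi:\ |\xi|\le1/\delta,\ |T(\xi,0)|\ge\delta^2\}
\end{equation*}
therefore has weight $O(\delta^{1/N})$ under $\phi^2$.

Take a smooth partition of unity $\{\chi\}$ subordinate to a regular array of
cubes of side $\sigma$, with $0\le\chi\le1$ and
$|\nabla\chi|\lesssim1/\sigma$. Keep the packets $u=\chi\phi$ whose cubes meet
$\mathcal G$. Their number is $M\lesssim\delta^{-N(N+4)}$, and
\begin{equation}
\Big\|\phi-\sum u\Big\|^2\lesssim\delta^{1/N}.
\label{bad}
\end{equation}
If $\xi$ and $\xi'\in\mathcal G$ lie in one cube and $|\eta|\le Y$, then
Eq.~(\ref{gbounds}) gives
\begin{equation*}
|T(\xi,\eta)-T(\xi',0)|\lesssim\delta^{-N}(\sigma+\delta^\kappa Y)
\lesssim\delta^3.
\end{equation*}
So $|T|\ge\delta^2/2$ at all such points, if $\delta_0$ is small enough.

(iii) \emph{Cutting in $\eta$.} The Wigner function $W_u$ of
$|u\rangle\langle u|$ obeys $|W_u|\le1$. It vanishes for $\xi$ outside the
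cube, because the cube is convex. Fix a smooth function
$\vartheta(\eta)=\int\hat\vartheta(v)e^{-4iv\cdot\eta}dv$ supported in the
unit ball, with $\vartheta(0)=1$. By Eq.~(\ref{wigner}),
$W_u\,\vartheta(\eta/Y)$ is the Wigner function of
\begin{equation*}
X=\int\hat\vartheta(v)\,
|u(\cdot-v/Y)\rangle\langle u(\cdot+v/Y)|\,dv.
\end{equation*}
Since $\int\hat\vartheta=1$ and $\|\nabla u\|\lesssim1/\sigma$, the error in
trace norm is
\begin{equation}
\big\|X-|u\rangle\langle u|\big\|_1\lesssim(\sigma Y)^{-1}.
\label{tracenorm}
\end{equation}

(iv) \emph{Counting.} Hold the coordinates outside $\Gamma'$ fixed. The map
$w_{\Gamma'}\mapsto I_{B'}$ is quadratic, and its Jacobian has modulus
$\gtrsim\delta^2V'$ on the support of $W_X$. By B\'ezout's theorem, each
value has at most $2^N$ nondegenerate preimages. Changing variables and
integrating over the remaining coordinates gives
$|f_{B'}|\lesssim Y^N/(\delta^2V')$. Also $\int|f_{B'}|\lesssim Y^N$.

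Let $\Pi$ project on the Fock states that agree on $B'$ with some member of
$\mathcal A$. Equations (\ref{bessel}) and (\ref{tracenorm}) and the
Cauchy-Schwarz inequality give
\begin{equation*}
\|\Pi u\|^2\lesssim\frac1{\sigma Y}
+\frac{Y^N}{\delta}\Big(\frac{|\mathcal A|}{V'}\Big)^{1/2}.
\end{equation*}
By Eq.~(\ref{bad}) and the triangle inequality,
\begin{equation*}
P(\mathcal A)\le\|\Pi\psi\|^2
\lesssim\delta^{1/N}+M^2\max_u\|\Pi u\|^2.
\end{equation*}
Our choice of $Y$ makes $M^2/(\sigma Y)\lesssim\delta$. Together with
Eq.~(\ref{reduced}), this proves Eq.~(\ref{anti}).

(v) \emph{Entropy.} The set $\mathcal A_s=\{n:P(n)\ge e^s/V_{B\Gamma}\}$ has
at most $e^{-s}V_{B\Gamma}$ elements. For
$s\ge s_0=C(1+|\ln\tau_{B\Gamma}|)$ we may take $\delta=e^{-s/(4a)}$ in
Eq.~(\ref{anti}), which gives $P(\mathcal A_s)\lesssim e^{-cs}$. Therefore
\begin{equation*}
\ln V_{B\Gamma}-S_1\le\int_0^\infty P(\mathcal A_s)\,ds\le s_0+C.
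\qquad\square
\end{equation*}

To finish the proof of Theorem 1, let $B$ contain all sites. The Cauchy-Binet
formula gives
\begin{equation*}
\det GG^T=4^N\sum_\Gamma V_{B\Gamma}^2T_{B\Gamma}^2,
\end{equation*}
so $V_{B\Gamma}\tau_{B\Gamma}\gtrsim\tau V$ for some $\Gamma$. We always have
$V_{B\Gamma}\lesssim V$ and $\tau_{B\Gamma}\lesssim1$. Hence
$\tau_{B\Gamma}\gtrsim\tau$ and $V_{B\Gamma}\gtrsim\tau V$. Equation
(\ref{minor}) and $S_q\ge S_1$ give the lower bound in Eq.~(\ref{thm1}).

\subsection{Lower bound in a typical basis}

For $q\le1$, evaluate the $\xi$ columns of $G$ at the point where $\xi_1=1$
and all other coordinates vanish. Their determinant is
$2^Ne^{R+Nr_1}\mathcal D(U)$, where
\begin{equation}
\mathcal D(U)=\det\big[\mathrm{Re}(U_{j1}^*U_{jk})\big]_{j,k}.
\end{equation}
Thus $\tau V\gtrsim e^{F_q}|\mathcal D|$. Since $V\lesssim e^{F_q}$ and
$\tau\lesssim1$, Theorem 1 gives
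$|S_q-F_q|\lesssim1+\big|\ln|\mathcal D(U)|\big|$. For real orthogonal $U$ we
have $\mathcal D=\pm\prod_jU_{j1}$. So $\mathcal D$ is a nonzero real-analytic
function on the compact connected group $\mathrm U(N)$, and $\ln|\mathcal D|$
is integrable. This proves Theorem 2 for $q\le1$.

For $q>1$ we adapt the energy method used for random projections of fractal
measures \cite{Kaufman,Hunt}. It rests on the following estimate.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $y,y'\in\mathbb C^N$ and
$s^2=|y|^2|y'|^2-|y^\dag y'|^2>0$. The Haar probability that
$|I(Uy)-I(Uy')|_\infty\le\delta$ is $\lesssim(\delta/s)^{N-1}$. It vanishes
unless $\big||y|^2-|y'|^2\big|\le N\delta$.}

\medskip\noindent\emph{Proof.} The difference of the actions is the diagonal
of $UZU^\dag$, with $Z=yy^\dag-y'y'^\dag$. Taking the trace gives the second
claim. The nonzero eigenvalues of $Z$ are
$\frac12\mathrm{tr}Z\pm[\frac14(\mathrm{tr}Z)^2+s^2]^{1/2}$. So $Z$ lies
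within $|\mathrm{tr}Z|$, in operator norm, of a unitary conjugate of $sZ_0$,
where $Z_0=\mathrm{diag}(1,-1,0,\dots,0)$. It suffices to show that, for
$\delta\le1$, the probability $\mathcal P(\delta)$ of
$|\mathrm{diag}\,UZ_0U^\dag|_\infty\le\delta$ is $O(\delta^{N-1})$.

To see this, let $y$ and $y'$ be independent standard complex Gaussian
vectors. The diagonal entries of $Z$ are independent and have bounded
densities. They all lie in $[-3\delta,3\delta]$ with probability
$O(\delta^N)$. On the other hand, the event $1\le s\le2$,
$|\mathrm{tr}Z|\le\delta$ has probability $\gtrsim\delta$, because $|y|$,
$|y'|$ and the angle between the vectors are independent. Given its
eigenvalues, $Z$ has Haar-distributed eigenvectors. Hence
$\delta\,\mathcal P(\delta)\lesssim\delta^N$. \hfill$\square$
\medskip

We now work in the $x$ representation, where
$\psi(x)=e^{-R/2}\phi(e^{-r}x)$, and use a smooth dyadic partition of unity.
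One piece, assigned the scale $L=1$, is supported in $|x|_\infty\le2$. For
each $L=2,4,8,\dots$ there are $2N$ pieces, supported in the convex cells
\begin{equation*}
\pm x_k\ge L/4,\qquad|x|_\infty\le2L.
\end{equation*}
Their derivatives of order $l$ are $O(L^{-l})$. We claim that each packet
$u=\chi\psi$ obeys
\begin{equation}
\|u\|^2\lesssim\Omega e^{-R},\qquad
\mathbb E\sum_n|\langle n|u\rangle|^4
\lesssim\frac{\Omega e^{-2R}}{L^{N-\epsilon}},
\label{packet}
\end{equation}
with $\ell_k$ and $\Omega$ as in Eq.~(\ref{Phi}).

In the variables $x_k/\ell_k$, the functions $e^{R/2}u$ form a bounded family
of Schwartz functions. The decay comes from the cutoff when $\ell_k=L$ and
from the Gaussian otherwise. This proves the first bound, and with it the
second for $L=1$. It also shows that $W_u$ equals $\Omega e^{-R}$ times a
function of $(x_k/\ell_k,\ell_kp_k)$ from a bounded Schwartz family.

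Let $L\ge2$ and $\gamma=L^{\epsilon'}$, with $0<\epsilon'<1$. Let $K$ be the
set of $y=x+ip$ such that $x$ lies in the cell, $|x_k|\le\gamma\ell_k$ and
$|p_k|\le\gamma/\ell_k$. The part of $W_u$ outside $K$ has $L^2$ norm
$\lesssim\Omega e^{-R}L^{-N}$. The same bound holds for the Hilbert-Schmidt
norm of the corresponding operator, and so for the $\ell^2$ norm of its
diagonal. This is within Eq.~(\ref{packet}), because $\Omega\le L^N$.

To the part inside $K$ we apply Eq.~(\ref{bessel}). Let $f_K$ be the density
of $I(Uy)$ under Lebesgue measure on $K$. It remains to prove
\begin{equation}
\mathbb E\int f_K^2\lesssim\frac{\gamma^{5N}(\ln L)^N}{\Omega L^N}.
\label{energy}
\end{equation}
Lebesgue differentiation, Fatou's lemma and Lemma 2 give
\begin{equation}
\mathbb E\int f_K^2\lesssim\liminf_{\delta\to0}\frac1\delta
\iint\frac{dy\,dy'}{s^{N-1}},
\label{riesz}
\end{equation}
where the integral runs over $y,y'\in K$ with
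$\big||y|^2-|y'|^2\big|\le N\delta$.

Relabel and reflect the coordinates so that the cell has $x_1\ge L/4$. If $K$
is nonempty, then $\gamma\ell_1\ge L/4$, so $|p_1|\le4\gamma^2/L$ on $K$. Put
$\zeta_k=y_k/y_1$ for $k\ge2$, so that
$\mathrm{Im}\,\zeta_k=(p_kx_1-x_kp_1)/|y_1|^2$. On $K$ we then have
\begin{equation*}
\begin{gathered}
|y_1|\asymp L,\qquad|\arg y_1|\lesssim\gamma^2/L^2,\\
|\zeta_k|\lesssim\gamma,\qquad
|\mathrm{Im}\,\zeta_k|\lesssim\gamma^3/(L\ell_k).
\end{gathered}
\end{equation*}
Lagrange's identity gives $s\ge|y_1y_1'||\zeta_k-\zeta_k'|$ for each $k$. The
volume element is
\begin{equation*}
dy'=\tfrac12|y_1'|^{2N-2}\,d|y_1'|^2\,d(\arg y_1')\prod_{k\ge2}d^2\zeta_k'.
\end{equation*}
At fixed $y$ and $\zeta'$, the constraint confines $|y_1'|^2$ to an interval
of length at most $2N\delta$. The $y'$ integral in Eq.~(\ref{riesz}), divided
by $\delta$, is therefore at most a constant times
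\begin{equation*}
\frac{\gamma^2}{L^2}\prod_{k\ge2}
\int\frac{d^2\zeta_k'}{|\zeta_k-\zeta_k'|}
\lesssim\frac{\gamma^2}{L^2}\prod_{k\ge2}\frac{\gamma^3\ln L}{L\ell_k}.
\end{equation*}
Since $\ell_1\le L$ and $\mathrm{vol}\,K\lesssim\gamma^{2N}$,
Eq.~(\ref{energy}) follows. Taking $\epsilon'$ small proves
Eq.~(\ref{packet}).

For $1<q\le2$, H\"older's and Jensen's inequalities give
\begin{align*}
\mathbb E\sum_n|\langle n|u\rangle|^{2q}
&\le\|u\|^{2(2-q)}\Big(\mathbb E\sum_n|\langle n|u\rangle|^4\Big)^{q-1}\\
&\lesssim L^\epsilon\Phi(L).
\end{align*}
We add the packets by Minkowski's inequality. For $L\ge e^{r_1}$, $\Phi$
decays as $L^{-N(q-1)}$. If $\epsilon<N(q-1)$, the dyadic sum converges, and
Eq.~(\ref{maxPhi}) yields
\begin{align*}
\mathbb E\sum_nP^q
&\lesssim\Big(\sum_L[L^\epsilon\Phi(L)]^{1/(2q)}\Big)^{2q}\\
&\lesssim e^{\epsilon r_1+(1-q)F_q}.
\end{align*}
By Jensen's inequality, $\mathbb ES_q\ge F_q-\epsilon r_1/(q-1)-C$.

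For $q>2$, the inequality $\sum P^q\le(\sum P^2)^{q/2}$ gives
$S_q\ge\frac{q}{2(q-1)}S_2$, and $F_q=\frac{q}{2(q-1)}F_2$. In both ranges
$\epsilon$ is arbitrarily small and $S_q\le F_q+C$ holds for every $U$. This
completes the proof of Theorem 2.

\section{Quench dynamics in Kitaev and Dicke models}
\label{quench}

In this section we work in the physical site basis, without averaging. We
take $0<q\le1$ and $t\to\infty$.

\subsection{Kitaev ring}

The model of Ref.~\cite{HeSong} is
\begin{equation}
\begin{split}
H=\sum_j\big[&iJb_{j+1}^\dag b_j+i\Delta b_{j+1}^\dag b_j^\dag+\text{H.c.}\\
&+\mu(2b_j^\dag b_j+1)\big].
\end{split}
\label{kitaev}
\end{equation}
We take periodic boundaries, $N\ge3$, real $J$, and $\mu,\Delta>0$. The
hopping term is a combination of the conserved quantities $n_k-n_{-k}$. It
annihilates the vacuum, so the evolved state does not depend on $J$ and we set
$J=0$.

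Write $b_j=\sum_kO_{jk}c_k$, where the columns of the orthogonal matrix $O$
are the real standing waves of the ring. With $\Delta_k=\Delta\cos k$, the
modes decouple as $\dot c_k=-2i\mu c_k+2\Delta_kc_k^\dag$. Setting
$\lambda_k=2(\Delta_k^2-\mu^2)^{1/2}$ and
$s_k=\sinh(\lambda_kt)/\lambda_k$, we find
\begin{equation}
c_k(t)=(\cosh\lambda_kt-2i\mu s_k)\,c_k+2\Delta_ks_k\,c_k^\dag.
\end{equation}
We now label the squeezing parameters by $k$. Then
$\sinh r_k=2|\Delta_ks_k|$ and $U_{jk}=O_{jk}e^{i\varphi_k}$, where
$2\varphi_k$ is the sum of the phases of the two coefficients. The growing
modes are those with $|\Delta_k|\ge\mu$, and they obey
\begin{equation}
e^{2i\varphi_k}\to(\lambda_k/2-i\mu)/\Delta_k.
\end{equation}
Comparing imaginary parts shows that this limit can be opposite to that of
$k=0$ only if $k=\pi$. So $|\cos(\varphi_k-\varphi_0)|$ has a nonzero limit
for every other growing mode.

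Let $\mu\le\Delta$. Then $\rho_j\asymp e^{r_0}$. At the point where $\xi_0=1$
and all other coordinates vanish, the columns $\xi_k$ and $\eta_k$ of $g$ are
\begin{equation}
O_{jk}\cos(\varphi_k-\varphi_0),\qquad-O_{jk}\sin(\varphi_k-\varphi_0),
\label{columns}
\end{equation}
up to row factors of order one. We choose $\xi_k$ for each growing mode. For
each bounded mode we choose the larger of its two columns.

(i) For odd $N$ there is no mode $k=\pi$. Using all sites gives
$\tau_{B\Gamma}\gtrsim1$ and $V_{B\Gamma}\asymp V\asymp e^{R+Nr_0}$. Equations
(\ref{thm1}) and (\ref{minor}) then give $S_q=R+Nr_0+O(1)$.

(ii) For even $N$ we omit site $N$ and the mode $\pi$. The corresponding
minor of $O$ is $\pm O_{N\pi}=\pm N^{-1/2}$. Since $r_\pi=r_0$,
Eq.~(\ref{minor}) gives $S_q\ge R+(N-2)r_0-O(1)$.

This bound is sharp. The state satisfies $\sum_j(-1)^jn_j=0$, so $S_q$ is the
entropy of the first $N-1$ sites. The associated symmetry
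$z_j\to e^{i(-1)^j\theta}z_j$ preserves the actions and the ellipsoids $K_s$.
We may take $\varphi_\pi=\varphi_0+\pi/2$, and the symmetry then rotates the
plane $(x_0,x_\pi)$. Hence $I(K_s)$ is the image of the slice $x_\pi=0$, which
is covered by $O(s^{2N}e^{R-r_0})$ unit balls. Equations (\ref{cover}) and
(\ref{shells}), applied to $N-1$ sites, give the matching upper bound.

Let $N'=N$ for odd $N$ and $N'=N-2$ for even $N$. Up to $O(1)$, the result
across the phase diagram is
\begin{equation}
S_q=\begin{cases}
0,&\mu>\Delta,\\
(N+1)\ln t,&\mu=\Delta,\ N\text{ odd},\\
N\ln t,&\mu=\Delta,\ N\text{ even},\\
(\Lambda+N'\lambda_0)t+\nu\ln t,&\mu<\Delta.
\end{cases}
\end{equation}
Here $\Lambda=\sum_{|\Delta_k|>\mu}\lambda_k$, and $\nu$ counts the momenta
with $|\Delta_k|=\mu$. At the threshold, the mean boson number grows as $t^2$
for every $N$. The entropy, in contrast, depends on the length of the ring and
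on its parity.

\subsection{Open chain}

With open boundaries, $\mu=0$ and $J=\Delta$, the model (\ref{kitaev}) has two
Jordan blocks of size $N$ \cite{McDonald,Flynn}. Writing
$z_j=\alpha_j+i\beta_j$, the equations of motion are
$\dot\alpha_j=2\Delta\alpha_{j-1}$ and $\dot\beta_j=-2\Delta\beta_{j+1}$, with
$\alpha_0=\beta_{N+1}=0$. Therefore $\rho_j\asymp t^{\max(j-1,N-j)}$ and
$\nu=2\lfloor N^2/4\rfloor$. This gives $V\asymp t^{d_N}$, where
\begin{equation}
d_N=\sum_j\max(j-1,N-j)+2\Big\lfloor\frac{N^2}4\Big\rfloor.
\end{equation}

To bound $\tau$, take $\alpha_1(0)=\beta_N(0)=1/\sqrt2$ and all other initial
values zero. With $s=2\Delta t$, and $1/l!=0$ for $l<0$,
\begin{align*}
\frac{\partial I_j}{\partial\alpha_l(0)}
&=\frac{\sqrt2\,s^{2j-1-l}}{(j-1)!\,(j-l)!},\\
\frac{\partial I_j}{\partial\beta_l(0)}
&=\frac{\sqrt2\,(-s)^{N+l-2j}}{(N-j)!\,(l-j)!}.
\end{align*}
Let $m=\lceil N/2\rceil$. Form the minor with the columns $\alpha_l(0)$ for
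$l\le m$ and $\beta_l(0)$ for $l>m$, and expand it along the $\alpha$ columns.
The term using a row set $B$ has degree $4\sum_{j\in B}j+\text{const}$ in $s$.
The unique highest degree comes from the last $m$ rows and equals
\begin{equation*}
\sum_{j>N-m}(j-1)+\sum_{j\le N-m}(N-j)+2m(N-m)=d_N.
\end{equation*}
Up to nonzero factors, its coefficient is a product of two determinants of the
standard form
\begin{equation*}
\det\Big[\frac1{(a+j-l)!}\Big]_{j,l=1}^{b}
=\prod_{l=0}^{b-1}\frac{l!}{(a+l)!}\ne0.
\end{equation*}
Thus $\tau\gtrsim1$. Evaluating $d_N$ and applying Theorem 1 gives
\begin{equation}
S_q=\Big\lfloor\frac{5N^2-2N}4\Big\rfloor\ln t+O(1).
\end{equation}
The exponent at this EP is quadratic in $N$, whereas it is linear at the
second-order EP of the ring.

\subsection{Dicke model}

For infinitely many atoms, the resonant Dicke model is described by
\cite{Emary,HeSong}
\begin{equation}
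H_{\rm eff}=\mu(a^\dag a+b^\dag b)+\Delta(a^\dag+a)(b^\dag+b),
\end{equation}
where $a$ is the cavity mode, $b$ is the collective atomic mode, and
$\mu,\Delta>0$. The mode $(a+b)/\sqrt2$ is stable. The mode $(a-b)/\sqrt2$ has
$\sinh r=\Delta|\sinh(\lambda t)/\lambda|$, with
$\lambda=[\mu(2\Delta-\mu)]^{1/2}$, so the EP lies at $\mu=2\Delta$.

The two modes come from a real orthogonal transformation, and the growing one
has equal weight on $a$ and $b$. Equation (\ref{columns}) therefore holds with
this mode in the role of $k=0$. As for the odd ring, $S_q=3r+O(1)$. Up to
$O(1)$, the joint distribution of photons and excited atoms has
\begin{equation}
S_q=\begin{cases}
0,&\mu>2\Delta,\\
3\ln t,&\mu=2\Delta,\\
3\lambda t,&\mu<2\Delta.
\end{cases}
\end{equation}
At the EP, Eq.~(\ref{ipr}) gives
$t^{-2}\lesssim\mathrm{IPR}\lesssim t^{-2}\ln t$. The state thus occupies of
order $t^3$ Fock states, while its inverse IPR is at most of order $t^2$.
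Multifractality is already visible in the counting statistics of this two-mode
model.

\section{Summary}
\label{summary}

We have turned the link between hidden EPs and Fock-space delocalization into
a quantitative law for quadratic boson systems. Under an explicit Jacobian
condition, the return probability and the mean occupations fix the number of
occupied Fock states up to a constant factor. In a typical basis, the R\'enyi
spectrum (\ref{Fq}) resolves all instability rates or, for a real core
spectrum, all Jordan blocks. We obtained the exact site-basis exponents for
the Kitaev ring, for the $N$th-order EP of the open chain, and for the
effective Dicke model.

The results concern a quench from the empty state at fixed $N$, and we have
not tracked how the constants grow with $N$. When $\tau\to0$ there is no
general formula yet, although Lemma 1 remains available and is sharp for the
even ring. For $q>1$, the general matching lower bound is proved only on
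average over bases. A finite number of atoms makes the Dicke model nonlinear,
and that case lies outside the present analysis.

\end{document}
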